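# Barlow's construction in dimension three and the Kodaira dimension of diffeomorphic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a simply connected Calabi–Yau threefold $X$ such that $X\,\#\,13(S^3\times S^3)$ is diffeomorphic to a Fano threefold. From it we obtain diffeomorphic simply connected projective threefolds with Kodaira dimensions $(-\infty,0)$, $(-\infty,3)$ and $(0,3)$. The first and last are the two pairs missing from a theorem of Răsdeaconu. Hence every pair of Kodaira dimensions occurs on some smooth 6-manifold.

## 1. Introduction

The Kodaira dimension of an algebraic surface is a diffeomorphism invariant [FQ]. Catanese and LeBrun [CL] showed that this fails in every even complex dimension at least 4. They deform away the nodes of Barlow's surface [Ba] and prove that its powers are diffeomorphic to those of a del Pezzo surface. For threefolds the problem is the following.

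> Which pairs of Kodaira dimensions occur for diffeomorphic compact Kähler threefolds?

The best previous result I know is due to Răsdeaconu [Ra, Theorem A]. He realizes every pair of distinct values **except $(-\infty,0)$ and $(0,3)$**. His examples are not simply connected, and I know of no earlier simply connected example for any pair of distinct values.

**Theorem 1.** *Let $(\kappa,\kappa')$ be $(-\infty,0)$, $(-\infty,3)$ or $(0,3)$, and let $b\ge2$. There are two simply connected smooth projective threefolds with $b_2=b$ and Kodaira dimensions $\kappa,\kappa'$ that are orientation-preservingly diffeomorphic.*

Together with [Ra], this answers the question: **all pairs occur**. The main step is the construction of a Calabi–Yau threefold that imitates a Fano threefold.

**Theorem 2.** *There is a simply connected smooth projective threefold $X$ with trivial canonical bundle and torsion-free cohomology such that*
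$$H^2(X,\mathbb Z)=\mathbb ZH,\qquad H^3=1,\qquad c_2\cdot H=10,\qquad h^{2,1}=7 .$$
*If $V\subset\mathbb P(1,1,1,2,3)$ is a general sextic, which is a Fano threefold, then $V$ is diffeomorphic to $X\,\#\,13(S^3\times S^3)$.*

The unique member of $|H|$ is a deformation of Barlow's nodal surface. The Calabi–Yau threefolds with a rigid ample surface in [Be] and [BFNP] are not simply connected.

We follow the three steps of [CL]: form Barlow's twisted quotient of a symmetric determinantal quintic [Ca, Ba], deform away its $A_1$ singularities, and apply a classification theorem that cannot see the sign of the canonical class. Instead of taking products, we carry out these steps one dimension higher. Only the third Betti numbers then disagree, and a single blow-up on each side corrects this.

Unlike the pairs in [Ra], ours do not have equal Chern numbers. We also do not decide whether a Calabi–Yau threefold can itself be diffeomorphic to a Fano or canonically polarized threefold; see [Li] for that question. We do show that any two of these three classes contain threefolds with $b_2=1$ that differ only by connected sum with copies of $S^3\times S^3$.

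### Results used

All varieties are complex, and $e$ denotes the topological Euler number.

- **Wall–Jupp** [Wa, Ju]. Closed oriented simply connected smooth 6-manifolds with torsion-free homology are classified by $b_3$ together with $H^2$, its cubic form, $w_2$ and $p_1$.
- **Lefschetz** [GM, Part II, §1.2]. Let $f:Z\to\mathbb P^N$ be a morphism with finite fibres from a smooth connected $n$-dimensional variety. If $\Lambda$ is a general linear subspace of codimension $c$, then $\pi_i(f^{-1}\Lambda)\to\pi_i(Z)$ is bijective for $i<n-c$.
- **Armstrong** [Ar]. The quotient of a simply connected manifold by a finite group generated by elements with fixed points is simply connected.
- **Gross** [Gr, Theorem 1.3]. If a primitive contraction of a smooth Calabi–Yau threefold contracts a divisor onto a curve of genus at least 2, its image is smoothable.
- **Ein–Lazarsfeld** [EL]. If $H$ is ample on a smooth projective threefold, then $K+nH$ is base point free for $n\ge4$.

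## 2. Double symmetroids

Let $\mathbb S$ be the space of symmetric $5\times5$ matrices, with the pairing $\operatorname{tr}(My)$. Put
$$\widehat Y=\{(M,z)\in\mathbb S\times\mathbb C^5:\ 3\le\operatorname{rk}M\le4,\ \ zz^T=\operatorname{adj}M\}/\mathbb C^*,$$
where $\lambda(M,z)=(\lambda M,\lambda^2z)$. This is a double cover of the locus of matrices of rank 3 or 4 in $\mathbb P(\mathbb S)$, branched where the rank is 3. The covering involution is $\sigma(M,z)=(M,-z)$. It commutes with the action of $g\in GL_5$ by
$$(M,z)\mapsto(g^TMg,\ \det(g)\,g^{-1}z).$$

Call a subspace $P\subset\mathbb S$ of dimension 4 or 5 **regular** if the restriction map
$$P\to \operatorname{Sym}^2(\ker M)^*$$
is onto for every nonzero $M\in P$. Equivalently, there are no nonzero $M\in P$ and $y\in\mathbb S$ with $My=0$ and $y\perp P$. This condition is Zariski open, and it forces $\operatorname{rk}M\ge3$. For regular $P$, let $F_P=\{\det=0\}\subset\mathbb P(P)$, and let $Y_P\subset\widehat Y$ be its preimage.

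Near a matrix of rank $r$, a holomorphic congruence puts $M$ in the form $I_r\oplus N$. Regularity says that the entries of the symmetric matrix $N$ are part of a coordinate system on $\mathbb P(P)$. If $r=4$, then $F_P$ is smooth and the cover is étale. If $r=3$, the cover is parametrized by
$$z=(0,0,0,a,b),\qquad N=\begin{pmatrix}b^2&-ab\\-ab&a^2\end{pmatrix}$$
and the remaining coordinates. Thus $Y_P$ is smooth, and so is $\widehat Y$ by the same argument.

Suppose $\dim P=5$. Then $Y_P\to F_P$ is étale in codimension one and $F_P$ is a quintic, so $K_{Y_P}$ is trivial. Hosono and Takagi [HT, Propositions 3.11 and 3.12] computed, for the hyperplane class $h$,
$$h^3=10,\qquad c_2\cdot h=40,\qquad e(Y_P)=-50. \tag{1}$$
The $Y_P$ form a smooth proper family over the connected set of regular $P$, so (1) holds for all of them.

**Lemma 3.** *Let $P$ be regular of dimension 5. Then $Y_P$ is simply connected and $H_2(Y_P,\mathbb Z)\to H_2(\widehat Y,\mathbb Z)$ is an isomorphism. The group of $\sigma$-coinvariants of $H_2(\widehat Y,\mathbb Z)$ is $\mathbb Z$.*

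*Proof.* We use a quotient presentation of $\widehat Y$, an idea taken from Ottem and Rennemo [OR]. Let $U$ be the set of $4\times5$ matrices $A$ with $\operatorname{rk}A^TA\ge3$. Its complement lies in $\{\operatorname{rk}A\le3\}$, which has complex codimension 2. Hence $\pi_1U=\pi_2U=0$.

Let $z(A)$ be the vector of signed maximal minors of $A$. By the Cauchy–Binet formula, $A\mapsto(A^TA,z(A))$ maps $U$ to $\widehat Y$.

By Witt's theorem, the matrices $A\in U$ with given $A^TA$ form one $O_4$-orbit. In rank 4 this consists of two free $SO_4$-orbits, distinguished by the sign of $z$. In rank 3 it is one free $SO_4$-orbit. The local models above provide local sections. Therefore $U\to\widehat Y$ is a principal bundle for the connected group $\Gamma=\mathbb C^*\cdot SO_4$, and
$$\pi_1\widehat Y=0,\qquad H_2(\widehat Y,\mathbb Z)=\pi_1\Gamma .$$

The involution $\sigma$ is induced by any $r\in O_4\setminus SO_4$, and it acts on $\pi_1\Gamma$ through conjugation by $r$. Identify $\mathbb C^4$ with the $2\times2$ matrices, with quadratic form $\det$, and take $r$ to be transposition. Then
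$$\Gamma=(GL_2\times GL_2)/\{(s,s^{-1}):s\in\mathbb C^*\},\qquad \pi_1\Gamma=\mathbb Z^2/\langle(2,-2)\rangle,$$
and $r$ exchanges the factors. The coinvariants are $\mathbb Z^2/\langle(1,-1)\rangle\cong\mathbb Z$.

The assertions about $Y_P$ follow from the Lefschetz theorem for general $P$, and then by isotopy for every regular $P$. ∎

## 3. The dihedral quotient

Take indices in $\mathbb Z/5$. Let $\mathcal C$ be the space of arrays $c$ with $c_{ij}=c_{ji}=c_{-i,-j}$. For $x\in\mathbb C^5$ put
$$M_c(x)=(c_{ij}\,x_{i+j})_{i,j}.$$

**Lemma 4.** *For general $c\in\mathcal C$, both $P=M_c(\mathbb C^5)$ and $P'=M_c(\{x_0=0\})$ are regular.*

*Proof.* Let $L$ be $\mathbb C^5$ or $\{x_0=0\}$, and suppose the assertion fails for $L$. Then on some open subset of $\mathcal C$ we can choose nonzero $x(c)\in L$ and $y(c)\in\mathbb S$ holomorphically, with $y$ of constant rank, such that
$$M_c(x)\,y=0,\qquad y\perp M_c(L). \tag{2}$$

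Differentiate $\operatorname{tr}(M_c(x)y)=0$ in a direction $c'$. The term containing $\dot x$ vanishes by (2). So does the term containing $\dot y$, because constant rank gives $\dot y=Ay+yA^T$ for some $A$. Hence $\operatorname{tr}(M_{c'}(x)y)=0$ for all $c'\in\mathcal C$, that is,
$$x_{i+j}\,y_{ij}+x_{-i-j}\,y_{-i,-j}=0\quad\text{for all } i,j. \tag{3}$$

The set of $c$ for which (2) and (3) have a solution in $\mathbb P(L)\times\mathbb P(\mathbb S)$ is Zariski closed. It contains an open set, so it is all of $\mathcal C$. It therefore suffices to exhibit one $c$ with no solution.

Take $c_{0i}=c_{i0}=c_{ii}=c_{i,-i}=1$ for $i\ne0$, and all other entries zero. For $i\neq0$ and all $j$, (2) gives
$$y_{ii}=-2y_{0,2i}, \tag{4}$$
$$x_iy_{0j}+x_{2i}y_{ij}+x_0y_{-i,j}=0, \tag{5}$$
$$\textstyle\sum_{k\ne0}x_ky_{kj}=0. \tag{6}$$
By (3), $x_0y_{00}=x_0y_{i,-i}=0$. Put $t_i=x_iy_{0i}$. Equation (5) with $j=i$, together with (4), gives $t_i=2t_{2i}$. Thus $t_i=16t_i$, and
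$$x_iy_{0i}=0\qquad(i\ne0). \tag{7}$$

*Case $x_0\ne0$.* Scale $x$ so that $x_0=1$. Then $y_{00}=y_{i,-i}=0$. Equation (5) with $j=-i$, together with (4), gives $2y_{0,-2i}=x_iy_{0,-i}$. Since 2 generates $(\mathbb Z/5)^*$, one nonzero $y_{0j}$ would force all $y_{0i}$ and all $x_i$ with $i\neq 0$ to be nonzero, contrary to (7). So row 0 of $y$ vanishes, and by (4) so does the diagonal.

Only $y_{12},y_{13},y_{24},y_{34}$ remain, and (5) gives
$$y_{24}=-x_2y_{12},\quad y_{13}=-x_4y_{12},\quad y_{34}=x_2x_4y_{12},\quad y_{12}=-x_1y_{13}.$$
Thus $y_{12}\ne0$ and $x_1x_4=1$. Equation (6) with $j=1,2$ gives $x_2=x_3x_4$ and $x_1=x_2x_4$, whence $x_2x_4^2=1$. Equation (3) with $(i,j)=(1,2)$ gives $x_3+x_2^2x_4=0$. Multiplying this by $x_4$ yields $2x_2=0$, a contradiction.

*Case $x_0=0$.* We first show that row 0 of $y$ vanishes. If $x_1,\dots,x_4$ are all nonzero, this follows from (7) and from (5) with $j=0$. Otherwise some $i$ has $x_i\ne0=x_{2i}$, and it follows from (5).

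The diagonal then vanishes by (4). The equations are invariant under doubling all indices, so we may assume $x_2\ne0$. By (5), row 1 vanishes. Equation (3) with $(i,j)=(3,4)$ gives $y_{34}=0$. Finally, (6) with $j=3,4$ gives $y_{23}=y_{24}=0$. So $y=0$, a contradiction. ∎

Fix a general $c$ and write $Y=Y_P$ and $F=F_P$. All $c_{ij}$ are nonzero, so $M_c(e_k)$ is invertible. Thus no coordinate point lies on $F$.

Let $\rho$ be the automorphism of $\widehat Y$ induced by $\operatorname{diag}(\zeta^i)$, where $\zeta$ is a primitive fifth root of unity. Let $J$ be the permutation matrix of $i\mapsto-i$. Both matrices have determinant 1. Following Barlow, we twist $J$ by $\sigma$:
$$\tau(M,z)=(JMJ,\,-Jz).$$
Then $G=\langle\rho,\tau\rangle$ is dihedral of order 10 and preserves $Y$. Its generators act on $P$ by $x_k\mapsto\zeta^kx_k$ and $x_k\mapsto x_{-k}$.

**Lemma 5.** *The subgroup $\langle\rho\rangle$ acts freely on $Y$. The fixed locus of $\tau$ is a smooth connected curve $C$ of genus 2, lying over a smooth conic in the plane $\Pi=\{x_k=x_{-k}\}$.*

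*Proof.* The fixed points of $\rho$ in $\mathbb P(P)$ are the coordinate points, which are not on $F$.

Write $\mathbb C^5=\mathbb C^3_+\oplus\mathbb C^2_-$ for the eigenspaces of $J$. A fixed point of $\tau$ lies over $\Pi$ or over the line $\{x_k=-x_{-k}\}$.

Over the line, $M$ is block off-diagonal. Its rank is even, hence 4, and its kernel lies in $\mathbb C^3_+$. So $Jz=z\ne0$, and $\tau(M,z)=(-M,-z)\sim(M,-z)$. This point is not fixed.

Over $\Pi$ we have $M=M_+\oplus M_-$. The point $(M,z)$ is fixed exactly when $z\in\mathbb C^2_-$, that is, when $\det(M_-)\operatorname{adj}(M_+)=0$.

Let $P_+$ be the three-dimensional $J$-invariant part of $P$. By regularity, the two-dimensional space $P_+/\mathbb CM$ surjects onto the $J$-invariant part of $\operatorname{Sym}^2(\ker M)^*$. This has two consequences:

- We have $\dim\ker M_+\le1$, so $\operatorname{adj}M_+\ne0$.
- Wherever both $\det M_+$ and $\det M_-$ vanish, their differentials are independent.

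The fixed locus is therefore the preimage of the conic $\det M_-=0$. In the basis $e_1-e_4,\ e_2-e_3$,
$$M_-=2\begin{pmatrix}c_{11}x_2-c_{14}x_0&c_{12}x_2-c_{13}x_1\\ c_{12}x_2-c_{13}x_1&c_{22}x_1-c_{23}x_0\end{pmatrix}.$$
The three entries are independent for general $c$, so the conic is smooth. It meets the cubic $\det M_+=0$ transversally in six points, and these are its points of rank 3. The fixed locus of an involution is smooth. It is thus a double cover of $\mathbb P^1$ with six branch points. ∎

Put $Q=Y/G$. By Lemma 5, its singular locus is a copy of $C$, along which it has transversal $A_1$ singularities. Also
$$e(Q)=\tfrac1{10}\bigl(e(Y)+5e(C)\bigr)=-6. \tag{8}$$

At a fixed point, $\tau$ has eigenvalues $(1,-1,-1)$, so it preserves the holomorphic volume form. Its conjugates generate $G$. Hence $K_Q$ is trivial, and $H^1(\mathcal O_Q)=H^2(\mathcal O_Q)=0$ because the same holds on $Y$.

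Since $C$ lies over $\Pi$, stabilizers act trivially on the fibres of $\mathcal O_Y(1)$. This bundle therefore descends to an ample line bundle $H_Q$, with $H_Q^3=1$. Kodaira vanishing on $Y$ gives $H^i(Q,mH_Q)=0$ for $i,m>0$.

**Lemma 6.**

(a) *The system $|H_Q|$ consists of one surface $S_Q$. It is simply connected and has only $A_1$ singularities.*

(b) *The base locus of $|2H_Q|$ is finite and lies in the smooth part of $Q$. At each base point some section has nonzero differential.*

(c) *For every prime $p$, $\dim H^2(Q,\mathbb F_p)\le1$.*

*Proof.* (a) By (1) and Riemann–Roch, $h^0(Y,h)=5$. So the $x_k$ form a basis, and the invariant sections are the multiples of $x_0$. Thus $S_Q=Y_{P'}/G$, which is Barlow's construction. The surface $Y_{P'}$ is a smooth ample divisor in $Y$, so it is simply connected. By Lemma 5, $\tau$ has a finite nonempty fixed set on it. Armstrong's theorem now gives (a).

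(b) The sections $x_0^2,\ x_1x_4,\ x_2x_3$ are invariant. Their common zeros lie over the four lines joining $e_i$ to $e_j$, with $i\in\{1,4\}$ and $j\in\{2,3\}$. On such a line the $\rho$-invariant quintic $\det M_c$ equals $\alpha x_i^5+\beta x_j^5$, with $\alpha\beta\ne0$.

So the line meets $F$ transversally, at points with $x_ix_j\ne0$. These points have trivial stabilizer, since each involution sends the support $\{i,j\}$ to $\{-i,-j\}$. At such a point $x_0,x_{-i},x_{-j}$ give local coordinates on $F$, hence on $Y$ and $Q$. In particular $d(x_ix_{-i})\ne0$.

(c) Use $\mathbb F_p$ coefficients, and let $f:Y\times_GEG\to Q$ be the natural map. Its fibres are the classifying spaces of the stabilizers. The sheaf $R^1f_*\mathbb F_p$ is constant on the connected curve $C$, with stalk $\operatorname{Hom}(\mathbb Z/2,\mathbb F_p)$, and is zero elsewhere. The group $H^1_G(Y)=\operatorname{Hom}(G,\mathbb F_p)$ surjects onto its space of sections. By the Leray spectral sequence, $f^*:H^2(Q)\to H^2_G(Y)$ is injective.

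Suppose $\alpha\in H^2(Q)$ pulls back to zero on $Y$. Since $H^1(Y)=0$, the class $f^*\alpha$ comes from some $\beta\in H^2(G)$. Restricting to a fibre of $f$ shows that $\beta$ vanishes on $\langle\tau\rangle$. For $p=2$ this is a Sylow subgroup, and for odd $p$ we have $H^2(G,\mathbb F_p)=0$. So $\beta=0$ and $\alpha=0$.

Thus $H^2(Q)$ embeds in $H^2(Y)^\tau$. Since $GL_5$ is connected, $\tau$ acts on $H_2(Y,\mathbb Z)=H_2(\widehat Y,\mathbb Z)$ as $\sigma$ does. By Lemma 3, $H^2(Y)^\tau=\operatorname{Hom}(\mathbb Z,\mathbb F_p)$. ∎

## 4. Proof of Theorem 2

Blowing up the singular curve of $Q$ gives a smooth projective Calabi–Yau threefold. The exceptional divisor is a $\mathbb P^1$-bundle over $C$, so the contraction to $Q$ is primitive. By Gross's theorem there is a smoothing $\mathcal X$ of $Q$ over a disc with coordinate $t$. Let $X$ be the fibre over a small $t\neq0$.

**Polarization.** Since $H^1(\mathcal O_Q)=H^2(\mathcal O_Q)=0$, the canonical bundle of $X$ is trivial, and $H_Q$ deforms to an ample bundle $H$. By the vanishing noted above, sections of $mH_Q$ extend for $m>0$. Thus $H^3=1$ and
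$$1=\chi(X,H)=\tfrac16+\tfrac1{12}\,c_2\cdot H,$$
so $c_2\cdot H=10$. The conditions in Lemma 6(b) are open. By Bertini's theorem,
$$|2H|\text{ has finite base locus, and its general member is smooth.} \tag{9}$$

**Fundamental group.** The member $S\in|H|$ is a small deformation of $S_Q$, so it has at most $A_1$ singularities. By simultaneous resolution [At], the minimal resolutions of $S$ and $S_Q$ are diffeomorphic. Resolving $A_1$ points does not change the fundamental group, so $S$ is simply connected. Since $X\setminus S$ is smooth and affine, the classical Lefschetz theorem gives $\pi_1X=0$.

**Local form of the smoothing.** Near a point of $C$, the variety $Q$ is given by $uv=w^2$ in coordinates $(u,v,w,s)$. By the Morse lemma with parameters, $\mathcal X$ has a local equation
$$uv-w^2=t^k\varphi(s,t),\qquad \varphi(s,0)\not\equiv0.$$
Here $k$ is the first order at which the deformation is locally nontrivial. It is independent of the chart because $C$ is connected. The functions $\varphi(s,0)$ represent this first nontrivial term. They therefore glue to a nonzero section $\varphi_0$ of the line bundle $\mathcal Ext^1(\Omega_Q,\mathcal O_Q)$ on $C$.

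Let $\mathcal N$ be the normal bundle of $C$ in $Y$. The normal cone of $C$ in $Q$ is cut out in $\operatorname{Sym}^2\mathcal N$ by the determinant, which takes values in $(\det\mathcal N)^2$. Hence
$$\mathcal Ext^1(\Omega_Q,\mathcal O_Q)\cong(\det\mathcal N)^2\cong K_C^2 .$$
So $\varphi_0$ has exactly four zeros, counted with multiplicity.

Let $\mu\ge0$ be the order of $\varphi_0$ at a point of $C$. The Milnor fibre at that point maps to the $s$-disc. Its general fibre is homotopy equivalent to $S^2$. There are $\mu$ nodal fibres, because smoothness of $X$ makes the zeros of $\varphi(\cdot,t)$ simple.

The Milnor fibre is therefore homotopy equivalent to $S^2$ with $\mu$ three-cells attached by maps of degree $\pm1$. This is $S^2$ if $\mu=0$, and a wedge of $\mu-1$ three-spheres otherwise. In both cases its reduced Euler number is $1-\mu$. With (8) we obtain
$$e(X)=e(Q)+e(C)-4=-12 .$$

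**Homology.** Consider the nearby cycle spectral sequence
$$H^a(Q,R^b\psi\,\mathbb F_p)\Rightarrow H^{a+b}(X,\mathbb F_p).$$
The description of the Milnor fibres gives $R^0\psi=\mathbb F_p$ and $R^1\psi=0$. The sheaf $R^2\psi$ is a local system on the connected curve $C\setminus\{\varphi_0=0\}$, and it has zero stalks elsewhere. A global section vanishes near a zero of $\varphi_0$, and hence everywhere. Therefore $H^2(X,\mathbb F_p)\cong H^2(Q,\mathbb F_p)$.

By Lemma 6(c), this has dimension at most one for every $p$. Since $X$ is projective and simply connected, $H_2(X,\mathbb Z)=\mathbb Z$. By Poincaré duality and universal coefficients, all cohomology is torsion-free. The class $H$ is a generator because $H^3=1$. Finally $b_3=4-e=16$, so $h^{2,1}=7$.

**Comparison with $V$.** The smooth locus of $\mathbb P(1,1,1,2,3)$ is the quotient of $\mathbb C^5$ minus two lines by a free $\mathbb C^*$-action. It has $\pi_1=0$ and $\pi_2=\mathbb Z$. By the Lefschetz theorem applied to $|\mathcal O(6)|$, the same holds for $V$. Writing $H=\mathcal O_V(1)$, we have $H^3=1$ and
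$$c(V)=\frac{(1+H)^3(1+2H)(1+3H)}{1+6H}=1+2H+12H^2-38H^3 .$$
So $V$ is spin, with $p_1\cdot H=4-24=-20$ and $b_3=42$. The threefold $X$ is also spin, with $p_1\cdot H=-2c_2\cdot H=-20$. As $42=16+2\cdot13$, the Wall–Jupp classification gives $V\cong X\,\#\,13(S^3\times S^3)$. ∎

## 5. Proof of Theorem 1

Let $Z$ be $V$ or $X$, and put $Z_0=Z$. For $m=1,2$, let $Z_m\to Z$ be the double cover branched along a general $D\in|2mH|$. By Ein–Lazarsfeld, $|nH|$ is free on $V$ for $n\ge2$ and on $X$ for $n\ge4$. Together with (9), this shows that $D$ is smooth.

**Topology of the covers.** Since $Z\setminus D$ is affine, $Z$ is obtained from a tubular neighbourhood of $D$ by attaching handles of index at least 3. This decomposition lifts to $Z_m$, with each handle doubled. The map between the tubular neighbourhoods is a homotopy equivalence, and it sends both lifts of each attaching sphere to the original one. Hence $Z_m$ is simply connected and $H_2(Z_m,\mathbb Z)\cong H_2(Z,\mathbb Z)=\mathbb Z$.

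Write $H$ also for its pullback. For $m=1,2$, the standard formulas for double covers give
$$H^3=2,\qquad K_{Z_m}=K_Z+mH,\qquad p_1(Z_m)\cdot H=2(-20-3m^2),$$
and $e(Z_m)=2e(Z)-e(D)$. By adjunction, a smooth $D\in|aH|$ has
$$e(D)=a^3-2a^2+12a\ \text{ in }V,\qquad e(D)=a^3+10a\ \text{ in }X .$$
We obtain the following table, in which $n$ is defined by $b_3(V_m)-b_3(X_m)=2nd$.

| $m$ | $d=H^3$ | $p_1\cdot H$ | $K_{V_m}$ | $K_{X_m}$ | $b_3(V_m)$ | $b_3(X_m)$ | $n$ |
|---|---|---|---|---|---|---|---|
| 0 | 1 | $-20$ | $-2H$ | $0$ | 42 | 16 | 13 |
| 1 | 2 | $-46$ | $-H$ | $H$ | 104 | 56 | 12 |
| 2 | 2 | $-64$ | $0$ | $2H$ | 160 | 132 | 7 |

In particular $V_m\cong X_m\,\#\,nd\,(S^3\times S^3)$, which proves the statement about the three classes in the introduction.

**The blow-ups.** On $Z$ choose $S\in|H|$ with isolated singularities. For general $D$ the curve $D\cap S$ is reduced, because $|2mH|$ has finite base locus. So the preimage $S_m\subset Z_m$ of $S$ also has isolated singularities.

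Since $n\ge4$, a general member of $|nH|$ cuts $S_m$ in a smooth connected curve $B$ that avoids those singularities. Its degree is $nd$, and its normal bundle is $\mathcal O_B(H)\oplus\mathcal O_B(nH)$. If $K_{Z_m}=kH$, then
$$2g(B)-2=nd\,(k+n+1).$$

Let $\widetilde Z_m$ be the blow-up of $Z_m$ along $B$, with exceptional divisor $E$. It is simply connected, its homology is torsion-free, and its second cohomology is $\mathbb ZH\oplus\mathbb ZE$. The standard blow-up formulas, including $p_1(\widetilde Z_m)=p_1(Z_m)+E^2-2[B]$ with pullbacks understood, give
$$H^3=d,\qquad H^2E=0,\qquad HE^2=-nd,\qquad E^3=-n(n+1)d,$$
$$p_1\cdot H=p_1(Z_m)\cdot H-3nd,\qquad p_1\cdot E=-n(n+1)d,$$
$$w_2=kH+E \pmod 2,\qquad b_3=b_3(Z_m)+2+nd\,(k+n+1).$$

Passing from $V_m$ to $X_m$ raises $k$ by 2 and lowers $b_3(Z_m)$ by $2nd$. This leaves every displayed invariant unchanged. The common values of $b_3$ are $200$, $394$ and $274$ for $m=0,1,2$. By Wall–Jupp, $\widetilde V_m$ and $\widetilde X_m$ are orientation-preservingly diffeomorphic.

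Kodaira dimension is a birational invariant, so the table gives
$$\bigl(\kappa(\widetilde V_m),\kappa(\widetilde X_m)\bigr)=(-\infty,0),\ (-\infty,3),\ (0,3)\qquad\text{for } m=0,1,2 .$$
This proves the theorem for $b=2$. Blowing up a point is connected sum with $\overline{\mathbb{CP}}{}^3$, so blowing up $b-2$ points on each side gives the general case. ∎
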